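\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}

\begin{document}

\title[Nonlinear mixed boundary value problems]{Optimal gradient estimates for mixed Dirichlet-conormal problems of $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Calder\'on--Zygmund estimates for elliptic equations of $p$-Laplace type, $1<p<\infty$, under mixed Dirichlet-conormal boundary conditions. The boundary and the separation between the two conditions are only Reifenberg flat, and the coefficients have small mean oscillation. In every dimension, the $L_q$ estimate of the gradient holds for $p\le q<2p$, and solutions with bounded data are H\"older continuous with any exponent below $1-1/p$. Neither threshold can be raised. We obtain the same range of $q$ for general variational systems in dimensions up to four, and for the $p$-Laplace system in any dimension when $p<4+2\sqrt2$.
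\end{abstract}

\maketitle

\tableofcontents

%========================================
\section{Introduction}
%========================================

In this paper, we determine the range of exponents in the Calder\'on--Zygmund theory for the quasilinear mixed problem
\begin{equation}\label{main}
\begin{cases}
\operatorname{div}A(x,Du)=\operatorname{div}g & \text{in }\,\Omega,\\
A(x,Du)\,n=g\,n & \text{on }\,\cN,\\
u=0 & \text{on }\,\cD.
\end{cases}
\end{equation}
Here $\Omega\subset\bR^d$, $d\ge2$, is a bounded domain with outer normal $n$, and $u$ takes values in $\bR^N$, $N\ge1$. The sets $\cD$ and $\cN$ partition $\p\Omega$ and meet along a separation $\Gamma$. The field $A:\Omega\times\bR^{N\times d}\to\bR^{N\times d}$ is measurable in $x$, vanishes at $\xi=0$, and satisfies, for some $p\in(1,\infty)$, some $\Lambda\in(0,1]$, and all $\xi\ne\zeta$,
\begin{equation}\label{struct}
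\begin{aligned}
(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)&\ge\Lambda(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\
|A(x,\xi)-A(x,\zeta)|&\le\Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{aligned}
\end{equation}
The basic example is the $p$-Laplacian, $A(\xi)=|\xi|^{p-2}\xi$. We ask for which $q\ge p$ one has
\begin{equation}\label{CZ}
|g|^{1/(p-1)}\in L_q(\Omega)\quad\Longrightarrow\quad Du\in L_q(\Omega).
\end{equation}

Estimates of this type go back to Iwaniec \cite{Iw} for the $p$-Laplace equation and to DiBenedetto and Manfredi \cite{DM} for the system. For scalar Dirichlet problems they hold for any finite $q\ge p$, even with small BMO coefficients in Reifenberg flat domains; see Byun, Wang, and Zhou \cite{BWZ}. For general systems, the interior theory reaches slightly beyond $pd/(d-2)$; see Kristensen and Mingione \cite{KM}.

Under mixed conditions, the singularity along $\Gamma$ restricts $q$, however smooth the data may be. For linear equations the restriction is known. Shamir \cite{Sh} obtained $W^1_{4-\epsi}$ and $C^{1/2-\epsi}$ regularity in a smooth setting, and Savar\'e \cite{Sa97} obtained the corresponding Besov estimate. Choi, Dong, and Li \cite{CDL} proved $W^1_q$ solvability for $4/3<q<4$ when the coefficients are symmetric and have small mean oscillation, and both $\p\Omega$ and $\Gamma$ are Reifenberg flat.

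The results for nonlinear mixed problems are of two kinds. Those of the first kind are Meyers-type estimates. They allow very irregular sets $\cD$, but give \eqref{CZ} only for $q<p+\epsi$ with an unspecified small $\epsi$; see Gr\"oger \cite{Gr} for $p=2$, and Alkhutov and Chechkina \cite{AC} and Balci and Lee \cite{BL} for the $p$-Laplacian. Those of the second kind are obtained by difference quotients, for piecewise smooth or Lipschitz domains under geometric conditions and with more regular data; see Ebmeyer and Frehse \cite{EF}, Ebmeyer \cite{Eb}, and Knees \cite{Kn}. This method gives up to half a derivative of $|Du|^{(p-2)/2}Du$ in $L_2$, which by embedding corresponds to $q<pd/(d-1)$. On the other hand, the planar crack tip solution of Rice \cite{Ri}, see also Krol' \cite{Kr}, has $|Du|^p$ comparable to $1/\operatorname{dist}(x,\Gamma)$. It rules out $q\ge 2p$. As far as we know, the gap between these exponents has remained open.

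We show that $2p$ is the correct threshold. By Theorem \ref{MT1}, \eqref{CZ} holds for all $q\in[p,2p)$ for scalar variational equations, for any $p$ and $d$, under the geometric conditions of the linear theory. The same range holds for all variational systems when $d\le4$, and for the $p$-Laplace system in any dimension when $p<4+2\sqrt2$. For the remaining systems we obtain $q<pd/(d-2)$. Theorem \ref{MT2} gives the H\"older continuity of scalar solutions with any exponent below $1-1/p$.

The main difficulty already appears for a solution $v$ of a homogeneous problem in a half space with a flat separation. The linear argument in \cite{CDL} differentiates the equation repeatedly along $\Gamma$ and applies a conformal map in the two transversal variables. Neither step is available here. Moreover, a general field $A$ does not allow a reflection across $\cN$, and for systems there are no barriers. We use two other facts instead. First, the derivatives of $v$ along $\Gamma$ are better behaved than the full gradient. Second, a slab of relative width $\tau$ around $\Gamma$ carries at most a fraction $C\tau\log^2(2/\tau)$ of the energy. The first fact shows that, up to a controlled error, the energy near $\Gamma$ is spread evenly along $\Gamma$. We can therefore apply the second fact at every scale and location, and this removes the dependence of the exponent on $d$.

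Several tools in the proof are known. The slab estimate rests on Savar\'e's one-sided translations \cite{Sa97,Sa98}. Using the boundedness of a solution to gain integrability of its gradient is a classical device; see \cite{LU,CKP}. We pass from flat to rough geometry by compactness, as in \cite{BWZ}. The final step is the level set method of Caffarelli and Peral \cite{CP}, in the form given by Acerbi and Mingione \cite{AM}.

Section \ref{S2} contains the assumptions and the main theorems, and Section \ref{S3} collects a few preliminary facts. We study the flat problem in Section \ref{S4} and prove the theorems in Section \ref{S5}. The example showing optimality is given in Appendix \ref{app}.

%========================================
\section{Notation and main results}\label{S2}
%========================================

\subsection{Notation}

Points are written as $x=(x^1,\dots,x^d)$. We use open balls $B_r(x)$, cubes $Q_r(x)=x+(-r,r)^d$, and the sets $\Omega_r(x)=\Omega\cap B_r(x)$. The center is omitted when it is the origin. The average of $f$ over $E$ is $(f)_E$, the indicator function of $E$ is $\bI_E$, and $p'=p/(p-1)$. Matrices carry the Euclidean norm and inner product. We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $d$, $N$, $p$, $\Lambda$, and the exponents in the statement at hand. Further dependence is shown by subscripts, and $a\approx b$ means $a\lesssim b\lesssim a$.

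The set $\cD$ is nonempty and relatively open in $\p\Omega$, and
$$
\cN=\p\Omega\setminus\cD,\qquad\Gamma=\overline\cD\cap\overline\cN .
$$
The space $W^1_{p,\cD}(\Omega)$ is the closure in $W^1_p(\Omega;\bR^N)$ of the smooth functions on $\bR^d$ that vanish near $\overline\cD$.

\begin{definition}
Let $g\in L_{p'}(\Omega;\bR^{N\times d})$. A weak solution of \eqref{main} is a function $u\in W^1_{p,\cD}(\Omega)$ such that
$$
\int_\Omega A(x,Du)\cdot D\varphi\,dx=\int_\Omega g\cdot D\varphi\,dx\quad\text{for all }\,\varphi\in W^1_{p,\cD}(\Omega).
$$
\end{definition}

We set $F=|g|^{1/(p-1)}$ and define on $\bR^d$
$$
U=|Du|^p\,\bI_\Omega,\qquad\Phi=F^p\,\bI_\Omega .
$$
The choice $\varphi=u$ gives the energy estimate
\begin{equation}\label{energy}
\int U\,dx\lesssim\int\Phi\,dx .
\end{equation}

A field $A_0(\xi)$ is called \emph{variational} if it satisfies \eqref{struct}, $A_0(0)=0$, and $A_0=DW$ for a scalar function $W$, which we normalize by $W(0)=0$. We treat three cases at once. Each has a family $\cF$ of variational fields and an exponent $q_0$.
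\begin{enumerate}[(I)]
\item $N=1$, $\cF$ consists of all variational fields, and $q_0=\infty$.
\item $N\ge1$, $p<4+2\sqrt2$, $\cF$ consists of the variational fields of the form $a|\xi|^{p-2}\xi$ with a constant $a$, and $q_0=2p$.
\item $N\ge1$, $\cF$ consists of all variational fields, and $q_0=pd/(d-2)$, which is read as $\infty$ if $d=2$.
\end{enumerate}
Put
$$
q_*=\min\{q_0,2p\}.
$$
Thus $q_*=2p$, except in Case (III) with $d\ge5$.

\subsection{Main results}

Fix $R_0>0$. Our geometric condition is taken from \cite{CDL}.

\begin{assumption}[$\gamma$]\label{A1}
To each $x_0\in\p\Omega$ and $R\in(0,R_0]$ one can attach an orthonormal coordinate system with origin $x_0$ in which
$$
B_R\cap\{x^1>\gamma R\}\subset\Omega_R\subset B_R\cap\{x^1>-\gamma R\}.
$$
If $x_0\in\Gamma$, then in addition
$$
\p\Omega\cap B_R\cap\{x^2>\gamma R\}\subset\cD,\qquad
\p\Omega\cap B_R\cap\{x^2<-\gamma R\}\subset\cN .
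$$
\end{assumption}

The next condition says that, on small balls, $A$ is close in the mean to a member of $\cF$.

\begin{assumption}[$\theta$]\label{A2}
For each $x_0\in\overline\Omega$ and $R\in(0,R_0]$, there is $A_0\in\cF$ with
$$
\int_{\Omega_R(x_0)}\sup_{\xi\ne0}\frac{|A(x,\xi)-A_0(\xi)|}{|\xi|^{p-1}}\,dx\le\theta|B_R|.
$$
\end{assumption}

In Case (I), for instance, this covers $A(x,\xi)=(a(x)\xi\cdot\xi)^{(p-2)/2}a(x)\xi$ with a symmetric, uniformly elliptic matrix $a$ of small mean oscillation.

\begin{theorem}\label{MT1}
Consider any of Cases {\rm(I)--(III)}, and let $q\in[p,q_*)$. There are positive constants $\gamma$, $\theta$, and $C$, depending only on $d$, $N$, $p$, $q$, and $\Lambda$, with the following property. Under Assumptions \ref{A1} $(\gamma)$ and \ref{A2} $(\theta)$, if $u$ is a weak solution of \eqref{main} and $F\in L_q(\Omega)$, then $Du\in L_q(\Omega)$ and
\begin{equation}\label{est}
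\|Du\|_{L_q(\Omega)}\le C\|F\|_{L_q(\Omega)}+CR_0^{d/q-d/p}\|F\|_{L_p(\Omega)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{MT2}
Consider Case {\rm(I)}, and let $\alpha\in(0,1-1/p)$. There are positive constants $\gamma$ and $\theta$, depending only on $d$, $p$, $\alpha$, and $\Lambda$, with the following property. Under Assumptions \ref{A1} $(\gamma)$ and \ref{A2} $(\theta)$, if $u$ is a weak solution of \eqref{main} and
$$
K:=\sup_{x\in\overline\Omega,\ 0<r\le R_0}r^{1-\alpha}(\Phi)_{B_r(x)}^{1/p}<\infty,
$$
then $u\in C^\alpha(\overline\Omega)$ and $[u]_{C^\alpha(\overline\Omega)}\le CK$, where $C=C(d,p,\alpha,\Lambda,R_0,\operatorname{diam}\Omega)$.
\end{theorem}

Both thresholds are optimal for every $p$ and $d$.

\begin{proposition}\label{sharp}
Let $d\ge2$, $N\ge1$, $p\in(1,\infty)$, and $A(\xi)=|\xi|^{p-2}\xi$. There are a smooth domain with a smooth separation, a bounded $g$, and a weak solution $u$ of \eqref{main} such that $Du\notin L_{2p}(\Omega)$, and $u\notin C^\alpha(\overline\Omega)$ for every $\alpha>1-1/p$.
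\end{proposition}

\begin{remark}
The variational structure of $A_0$ cannot be dropped. For linear equations with nonsymmetric constant coefficients, the threshold can be arbitrarily close to $2$; see \cite[Section 2]{CDL}. We do not know whether the full range $q<2p$ holds for the $p$-Laplace system when both $d\ge5$ and $p\ge4+2\sqrt2$.
\end{remark}

%========================================
\section{Auxiliary results}\label{S3}
%========================================

\subsection{Algebraic inequalities}

Let $V(\xi)=|\xi|^{(p-2)/2}\xi$, so that $|V(\xi)|^2=|\xi|^p$. We use the standard equivalence (see, e.g., \cite{DE})
\begin{equation}\label{V}
|V(\xi)-V(\zeta)|^2\approx(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\end{equation}
If $A_0=DW$ is variational, then
\begin{equation}\label{convex}
0\le W(\xi)\lesssim|\xi|^p,\qquad
W(\zeta)-W(\xi)-A_0(\xi)\cdot(\zeta-\xi)\gtrsim|V(\zeta)-V(\xi)|^2 .
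\end{equation}
To see this, integrate \eqref{struct} along $\xi_t=\xi+t(\zeta-\xi)$ and note that $|\xi|+|\xi_t|\approx|\xi|+|\zeta|$ for $t\in[1/2,1]$.

Each family $\cF$ is invariant under orthogonal changes of the variable $x$ and under the substitution $A_0(\xi)\mapsto\lambda^{1-p}A_0(\lambda\xi)$, $\lambda>0$. Hence we may normalize solutions by dilations and by multiplication by positive constants. By the Arzel\`a--Ascoli theorem, $\cF$ is also compact with respect to locally uniform convergence.

\subsection{Consequences of flatness}

In this subsection, Assumption \ref{A1} $(\gamma)$ holds with $\gamma\le1/48$. In particular, $|\Omega_r(x)|\approx r^d$ for $x\in\overline\Omega$ and $r\le R_0$.

\begin{lemma}[{\cite[Theorem 3.5]{CDK}}]
Let $m\in(1,d)$, $x_0\in\p\Omega$, and $R\in(0,R_0/4]$. Every $u\in W^1_m(\Omega_{2R}(x_0))$ satisfies
$$
\|u-(u)_{\Omega_R(x_0)}\|_{L_{dm/(d-m)}(\Omega_R(x_0))}\le C(d,m)\|Du\|_{L_m(\Omega_{2R}(x_0))}.
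$$
\end{lemma}

Take $m$ strictly between $\max\{1,dp/(d+p)\}$ and $\min\{p,d\}$. Then H\"older's inequality gives an exponent $p_1>p$ such that
\begin{equation}\label{SP}
\big(|u-(u)_{\Omega_R(x_0)}|^{p_1}\big)^{1/p_1}_{\Omega_R(x_0)}\lesssim R\,(|Du|^p)^{1/p}_{\Omega_{2R}(x_0)} .
\end{equation}

\begin{lemma}\label{bisect}
If $a\in\cD$, $b\in\cN$, and $\ell=|a-b|\le R_0/2$, then some point of $\Gamma$ lies within distance $2\ell$ of both $a$ and $b$.
\end{lemma}

\begin{proof}
In the coordinates attached to $(a,2\ell)$, the midpoint of $a$ and $b$ lies in the slab $\{|x^1|\le2\gamma\ell\}$. The line through the midpoint in the $x^1$-direction meets $\p\Omega$ at a point $c$ of this slab. The distances from $c$ to $a$ and $b$ are at most $(1/2+4\gamma)\ell\le2\ell/3$. Replace $a$ by $c$ if $c\in\cD$, replace $b$ by $c$ otherwise, and repeat. The two resulting sequences have a common limit, which belongs to $\Gamma$. Each of them travels a distance of at most $\sum_{i\ge1}(2/3)^i\ell=2\ell$.
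\end{proof}

%========================================
\section{Estimates with flat separation and constant coefficients}\label{S4}
%========================================

Let $A_0\in\cF$. A \emph{model problem of codimension $k$} is specified by a domain $G$ and a Dirichlet set $\Sigma$:
\begin{itemize}
\item $k=0$: $G=\bR^d$ and $\Sigma=\emptyset$;
\item $k=1$: $G=\{x^1>0\}$, and $\Sigma=\emptyset$ or $\Sigma=\p G$;
\item $k=2$: $G=\{x^1>0\}$ and $\Sigma=\p G\cap\{x^2>0\}$.
\end{itemize}
We write $x=(x',x'')\in\bR^k\times\bR^{d-k}$ and denote by $D''$ the gradient in $x''$. The problem is invariant under translations in $x''$. If $k=d$, then terms containing $D''$ are zero, and integrations in $x''$ are omitted.

Let $O$ be a ball or a cube. A \emph{test function} in $O$ is a function in $W^1_p(G;\bR^N)$ that has zero trace on $\Sigma$ and vanishes outside a compact subset of $O$. We call $v\in W^1_p(O\cap G;\bR^N)$ a \emph{model solution} in $O$ if its trace on $\Sigma\cap O$ is zero and
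$$
\int_GA_0(Dv)\cdot D\varphi\,dx=0
$$
for every test function $\varphi$. In averages and norms, functions defined on $G$, such as $Dv$, are extended by zero. In this section, integrals without a specified domain are over $G$, and we abbreviate $V=V(Dv)$.

Every test function is a $W^1_p$-limit of functions in $C_0^\infty(O)$ that vanish near $\overline\Sigma$. For $k=2$, this follows by translating slightly in $x^2$, cutting off near $\overline\Sigma$ with the help of Hardy's inequality in $x^1$, reflecting evenly, and mollifying. The other cases are standard.

\begin{proposition}\label{model}
Let $x_0\in\bR^d$, and let $v$ be a model solution of codimension $k$ in $B_{2r}(x_0)$.
\begin{enumerate}[$(a)$]
\item Let $q\in(p,q_0)$, and assume that $q<2p$ if $k=2$. Then
$$
(|Dv|^q)^{1/q}_{B_r(x_0)}\lesssim(|Dv|^p)^{1/p}_{B_{2r}(x_0)} .
$$
\item In Case {\rm(I)}, for any exponent $\sigma>1$ and all $\tau\in(0,1]$,
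$$
(|Dv|^p)_{B_{\tau r}(x_0)}\lesssim\tau^{-\sigma}(|Dv|^p)_{B_{2r}(x_0)} .
$$
\end{enumerate}
\end{proposition}

The proof requires three lemmas.

\subsection{Estimates along the separation}

\begin{lemma}\label{tang}
Let $v$ be a model solution in $Q_1$ with $\|Dv\|_{L_p(Q_1)}\le1$, and let $\rho\in(0,1)$.
\begin{enumerate}[$(a)$]
\item In all cases, $\|D''V\|_{L_2(Q_\rho)}\lesssim_\rho1$.
\item In Case {\rm(I)}, $\|D''v\|_{L_m(Q_\rho)}\lesssim_{\rho,m}1$ for every $m\in[p,\infty)$.
\item In Case {\rm(II)}, $\|D''v\|_{L_{2p}(Q_\rho)}\lesssim_\rho1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j>k$. Take $\psi\in C_0^\infty(Q_1)$ with $0\le\psi\le1$ and $\psi=1$ on $Q_\rho$, and set $\eta=\psi^\kappa$, where $\kappa=\kappa(p)\ge2$ is a large integer. In this proof, constants may depend on $\psi$, and integrals are taken over $G\cap\operatorname{supp}\psi$. For small $t>0$, the translate $v^t=v(\cdot+te_j)$ is a model solution in a cube containing $\operatorname{supp}\psi$. Put
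$$
w=\frac{v^t-v}{t},\quad S=\frac{A_0(Dv^t)-A_0(Dv)}{t},\quad M=|Dv|+|Dv^t|,\quad Z=M^{(p-2)/2}|Dw|,
$$
with $Z=0$ where $M=0$. The functions $w$ and $M$ are bounded in $L_p$ uniformly in $t$. By \eqref{struct} and \eqref{V},
$$
S\cdot Dw\approx Z^2\approx t^{-2}|V(Dv^t)-V(Dv)|^2,\qquad|S|\lesssim M^{(p-2)/2}Z .
$$
Moreover,
\begin{equation}\label{diffeq}
\int S\cdot D\varphi\,dx=0
\end{equation}
for all test functions supported in $\operatorname{supp}\psi$.

{\it Step 1}. We prove $(a)$. Taking $\varphi=\eta^2w$ in \eqref{diffeq} gives
\begin{equation}\label{t1}
\|\eta Z\|_{L_2}^2\lesssim\Big|\int S\cdot(w\otimes D\eta^2)\,dx\Big| .
\end{equation}
If $p\ge2$, the right-hand side is at most $C\|\eta Z\|_{L_2}\|M^{(p-2)/2}w\|_{L_2}\lesssim\|\eta Z\|_{L_2}$. If $p<2$, we write
\begin{equation}\label{bar}
S=D_j\bar A,\qquad\bar A(x)=\int_0^1A_0(Dv(x+ste_j))\,ds,
\end{equation}
where $\|\bar A\|_{L_{p'}}\lesssim1$. After an integration by parts in $x^j$, the right-hand side of \eqref{t1} is at most
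$$
C\int|\bar A|\big(\eta M^{(2-p)/2}Z+|w|\big)\,dx\lesssim\|\eta Z\|_{L_2}+1,
$$
because $\frac1{p'}+\frac{2-p}{2p}+\frac12=1$. In both cases $\|\eta Z\|_{L_2}\lesssim1$, and $(a)$ follows as $t\to0$.

{\it Step 2}. From now on we are in Case (I) or (II). We check that $v$ is locally bounded. Subtracting a constant if $\Sigma=\emptyset$, we have $\|v\|_{L_p(Q_1)}\lesssim1$ by the Poincar\'e inequality. In both cases, $A_0(Dv)\cdot(v\otimes D|v|)\ge0$. Let $z=\min\{|v|,b\}$, where $b>0$. Testing the equation with $\phi^pz^mv$, where $m\ge0$ and $0\le\phi\in C_0^\infty(Q_1)$, we obtain
$$
\|\phi z^{m/p}Dv\|_{L_p(Q_1)}\lesssim\|z^{m/p}|v|D\phi\|_{L_p(Q_1)}
$$
with a constant independent of $m$, $b$, and $\phi$. Moser's iteration then gives $\|v\|_{L_\infty(Q_{\rho'})}\lesssim_{\rho'}1$ for each $\rho'<1$.

{\it Step 3}. Let $\beta\ge p$ in Case (I), and let $\beta=p$ in Case (II). Constants may now depend on $\beta$. Put $f=(1+|w|^2)^{1/2}$ and
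$$
X=\int\eta^2M^pf^\beta\,dx,\qquad Y=\int\eta^2Z^2f^{\beta-2}\,dx,\qquad T=\int f^\beta\,dx .
$$
These quantities are finite, since $w$ is bounded for each fixed $t$. Both $p-1$ and $|p-2|$ are less than $p$. Hence, if $\kappa$ is large, Young's inequality gives, for any $\epsi>0$,
\begin{equation}\label{young}
\int\big(1+M^{p-1}+M^{|p-2|}\big)\psi^{2\kappa-2}f^\beta\,dx\le\epsi X+C_\epsi T .
\end{equation}
Test the equation for $v$ with $\eta^2f^\beta v$, test the equation for $v^t$ with $\eta^2f^\beta v^t$, and add the results. By Step 2,
$$
X\lesssim\int M^{p-1}\big(\eta^2f^{\beta-1}|Dw|+\eta|D\eta|f^\beta\big)\,dx\lesssim X^{1/2}Y^{1/2}+\epsi X+C_\epsi T .
$$
Therefore
\begin{equation}\label{XY}
X\lesssim Y+T .
\end{equation}

{\it Step 4}. We claim that, for any $\epsi>0$,
\begin{equation}\label{YX}
Y\le\epsi X+C_\epsi T .
\end{equation}
If $\beta\le2$, then $Y\lesssim1\lesssim T$ by Step 1. Suppose that $\beta>2$. We have
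$$
D(f^{\beta-2}w)=f^{\beta-2}PDw,\qquad P=I+(\beta-2)f^{-2}\,w\otimes w,
$$
and the symmetric matrix $P$ has its eigenvalues in $[1,\beta-1]$. We first show that
\begin{equation}\label{pos}
S\cdot PDw\gtrsim Z^2 .
\end{equation}
In Case (I) this is clear, as $P$ is a scalar. In Case (II) we have $\beta=p>2$ and
$$
S=a\int_0^1|\xi_s|^{p-2}\big(I+(p-2)\Pi_s\big)Dw\,ds,
$$
where $\xi_s=(1-s)Dv+sDv^t$ and $\Pi_s$ is the orthogonal projection of $\bR^{N\times d}$ onto the span of $\xi_s$. Since $(P-I)((p-1)I-P)\ge0$, every $\zeta\in\bR^{N\times d}$ satisfies Kantorovich's inequality
$$
p\,\zeta\cdot P\zeta\ge|P\zeta|^2+(p-1)|\zeta|^2\ge2\sqrt{p-1}\,|\zeta||P\zeta| .
$$
Now $I+(p-2)\Pi_s=\frac p2I+\frac{p-2}2(2\Pi_s-I)$, and $2\Pi_s-I$ is an isometry. Thus
$$
\big(I+(p-2)\Pi_s\big)\zeta\cdot P\zeta\ge\Big(\sqrt{p-1}-\frac{p-2}2\Big)|\zeta||P\zeta| .
$$
The factor on the right is positive because $p<4+2\sqrt2$. Since $|P\zeta|\ge|\zeta|$ and $\int_0^1|\xi_s|^{p-2}ds\approx M^{p-2}$, we obtain \eqref{pos}.

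Taking $\varphi=\eta^2f^{\beta-2}w$ in \eqref{diffeq} and using \eqref{pos}, we find
\begin{equation}\label{t2}
Y\lesssim\Big|\int S\cdot(f^{\beta-2}w\otimes D\eta^2)\,dx\Big| .
\end{equation}
If $p\ge2$, we insert the bound $|S|\lesssim M^{(p-2)/2}Z$. If $p<2$, we split $A_0=\chi A_0+(1-\chi)A_0$, where $\chi(\xi)=\min\{1,(2-|\xi|)_+\}$, and accordingly $S=S_1+S_2$. The second field vanishes for $|\xi|\le1$, and \eqref{struct} gives
$$
|S_2|\lesssim\bI_{\{M\ge1\}}M^{p-2}|Dw|\le Z .
$$
As in \eqref{bar}, $S_1$ is the $x^j$-derivative of a function bounded by a constant. After an integration by parts, its contribution to \eqref{t2} is at most
$$
C\int\big(\eta|D\eta|f^{\beta-2}M^{(2-p)/2}Z+f^{\beta-1}\big)\,dx .
$$
So, for every $p$,
$$
Y\lesssim Y^{1/2}\Big(\int(1+M^{|p-2|})|D\eta|^2f^\beta\,dx\Big)^{1/2}+T,
$$
and \eqref{YX} follows from \eqref{young}.

{\it Step 5}. By \eqref{XY} and \eqref{YX}, $X\lesssim T$. Along a sequence $t\to0$, we have $w\to D_jv$ almost everywhere. If $\operatorname{supp}\psi\subset Q_{\rho'}$, where $\rho<\rho'\le1$, then Fatou's lemma yields
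$$
\|D_jv\|_{L_{p+\beta}(Q_\rho)}^{p+\beta}\lesssim1+\|D_jv\|_{L_\beta(Q_{\rho'})}^\beta .
$$
The choice $\beta=p$ proves $(c)$. In Case (I), we take $\beta=p,2p,3p,\dots$ on finitely many nested cubes and obtain $(b)$.
\end{proof}

\subsection{Estimates across the separation}

The next lemma is the place where we use that $A_0$ is a gradient.

\begin{lemma}\label{slab}
Let $v$ be a model solution of codimension $k\in\{1,2\}$ in $Q_4$. Then, for $\tau\in(0,1)$,
$$
\int_{Q_2\cap\{|x^k|<\tau\}}|Dv|^p\,dx\lesssim\tau\log^2(2/\tau)\int_{Q_4}|Dv|^p\,dx .
$$
\end{lemma}

\begin{proof}
We may assume that $\|Dv\|_{L_p(Q_4)}=1$. If $k=2$, let $e=e_2$. If $k=1$ and $\Sigma=\emptyset$, let $e=e_1$. If $\Sigma=\p G$, let $e=-e_1$ and extend $v$ by zero. For $t\in(0,1]$, the function $v^t=v(\cdot+te)$ belongs to $W^1_p(Q_3\cap G)$ and has zero trace on $\Sigma\cap Q_3$.

Take $\eta\in C_0^\infty(Q_3)$ with $\eta\ge0$ and $\eta=1$ on $Q_2$. By \eqref{convex} and the equation tested with $\eta(v^t-v)$,
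$$
\int\eta|V(Dv^t)-V|^2\,dx\lesssim\int\eta\big(W(Dv^t)-W(Dv)\big)\,dx+\int A_0(Dv)\cdot\big((v^t-v)\otimes D\eta\big)\,dx .
$$
Since $W\ge0$ and $W(0)=0$, the first integral on the right is at most
$$
\int\big(\eta(x-te)-\eta(x)\big)W(Dv)\,dx\lesssim t .
$$
The second is at most $Ct$ by H\"older's inequality. Consequently,
\begin{equation}\label{half}
\|V(Dv^t)-V\|_{L_2(Q_2\cap G)}\lesssim t^{1/2}.
\end{equation}

Let $m(a,b)$ be the $L_2$ norm of $V$ on $Q_2\cap\{a<x^k<b\}$. By \eqref{half}, $m(t,2t)\ge m(0,t)-Ct^{1/2}$, and so
$$
m(0,2t)\ge\frac{m(0,t)+m(t,2t)}{\sqrt2}\ge\sqrt2\,m(0,t)-Ct^{1/2}.
$$
In other words, $t^{-1/2}m(0,t)\le(2t)^{-1/2}m(0,2t)+C$ for $t\le1$. Iterating this inequality, we get $m(0,\tau)\lesssim\tau^{1/2}\log(2/\tau)$. The quantity $m(-\tau,0)$ is zero if $k=1$, and is bounded in the same way if $k=2$.
\end{proof}

We now pass from a slab to a single small cube.

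\begin{lemma}\label{onestep}
Let $v$ be a model solution of codimension $k\in\{1,2\}$ in $Q_4$. Then, for $\tau\in(0,1)$,
$$
(|Dv|^p)_{Q_\tau}\le C\tau^{1-k}\log^2(2/\tau)\,(|Dv|^p)_{Q_4}+C_\tau\min\big\{(|D''V|^2)_{Q_4},\,(|D''v|^p)_{Q_4}\big\},
$$
where $C=C(d,N,p,\Lambda)$, and $C_\tau$ depends in addition on $\tau$.
\end{lemma}

\begin{proof}
For $h=(0,h'')\in Q_1$, write $v^h=v(\cdot+h)$ and $V^h=V(Dv^h)$. Then
$$
(|V|^2)_{Q_\tau}\le2(|V|^2)_{Q_\tau(h)}+2\tau^{-d}(|V^h-V|^2)_{Q_1}.
$$
We average this inequality over $h''$. By Fubini's theorem and Lemma \ref{slab}, the average of the first term on the right is at most
$$
C\tau^{-k}\int_{Q_2\cap\{|x^k|<\tau\}}|Dv|^p\,dx\lesssim\tau^{1-k}\log^2(2/\tau)\,(|Dv|^p)_{Q_4}.
$$
The second term is at most $C_\tau(|D''V|^2)_{Q_4}$. For the other bound, test the difference of the equations for $v^h$ and $v$ with $\eta(v^h-v)$, where $0\le\eta\in C_0^\infty(Q_2)$ and $\eta=1$ on $Q_1$. This gives
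$$
\|V^h-V\|_{L_2(Q_1)}^2\lesssim\|Dv\|_{L_p(Q_3)}^{p-1}\|v^h-v\|_{L_p(Q_2)}\lesssim\|Dv\|_{L_p(Q_3)}^{p-1}\|D''v\|_{L_p(Q_3)} .
$$
By Young's inequality, the second term is therefore at most $(|Dv|^p)_{Q_4}+C_\tau(|D''v|^p)_{Q_4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
By covering, we may work with cubes instead of balls. We will use the following observation for $k\ge1$. In a cube that does not meet $\{x'=0\}$, a model solution of codimension $k$ is also one of codimension $k-1$, unless the cube is disjoint from $G$, in which case there is nothing to estimate.

$(a)$ We argue by induction on $k$. For $k=0$ we have $D''=D$, and the assertion follows from Lemma \ref{tang}, together with the Sobolev embedding for $V$ in Case (III).

Let $k\in\{1,2\}$. By the observation above, the induction hypothesis, scaling, and covering, it is enough to show that a model solution in $Q_1$ with $\|Dv\|_{L_p(Q_1)}=1$ satisfies
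\begin{equation}\label{goal}
\|Dv\|_{L_q(Q_{1/16})}\lesssim1 .
\end{equation}
Put $s=q/p$ and $J=(-1/8,1/8)^{d-k}$. For $r\in(0,1/8]$ and $z\in J$, define
$$
E(r,z)=(|Dv|^p)_{Q_r(0,z)},\qquad H(r,z)=\min\big\{r^2(|D''V|^2)_{Q_r(0,z)},\,(|D''v|^p)_{Q_r(0,z)}\big\}.
$$
After rescaling, Lemma \ref{onestep} reads
\begin{equation}\label{rec}
E(\tau r/4,z)\le C\tau^{1-k}\log^2(2/\tau)\,E(r,z)+C_\tau H(r,z).
\end{equation}

We claim that, for some $\mu=\mu(d,p,q)>0$,
\begin{equation}\label{err}
r^k\int_JH(r,z)^s\,dz\lesssim r^{\mu s}.
\end{equation}
In Cases (I) and (II), Lemma \ref{tang} bounds $D''v$ in $L_m(Q_{1/2})$ for some $m>q$. By Jensen's inequality, Fubini's theorem, and H\"older's inequality, the left-hand side of \eqref{err} is at most
$$
C\int_{Q_{1/2}\cap\{|x'|_\infty<r\}}|D''v|^q\,dx\lesssim r^{k(1-q/m)} .
$$
In Case (III), Lemma \ref{tang} $(a)$ gives $H(r,z)\lesssim r^{2-d}$ and $\int_JH(r,z)\,dz\lesssim r^{2-k}$. The left-hand side of \eqref{err} is then at most $Cr^{d-s(d-2)}$, and the exponent is positive because $q<q_0$. This proves the claim.

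Let $I(r)=r^{k/s}\|E(r,\cdot)\|_{L_s(J)}$. From \eqref{rec} and \eqref{err},
$$
I(\tau r/4)\le C\tau^{k/s+1-k}\log^2(2/\tau)\,I(r)+C_\tau r^\mu .
$$
The exponent $k/s+1-k$ is positive. For $k=2$, this is exactly the condition $q<2p$. We fix $\tau$ so that the coefficient of $I(r)$ is at most $1/2$. Since $I(r)\lesssim1$ for $r\in[\tau/32,1/8]$, iteration gives
\begin{equation}\label{decay}
I(r)\lesssim r^{\mu_1}\quad\text{for }\,r\in(0,1/8]
\end{equation}
with some $\mu_1>0$.

Now let $x$ belong to the set
$$
P_r=\{x:r/4\le|x'|_\infty<r/2,\ x''\in J\}.
$$
The cube $Q_{r/4}(x)$ does not meet $\{x'=0\}$ and is contained in $Q_r(0,x'')$. By the induction hypothesis,
$$
(|Dv|^q)_{Q_{r/8}(x)}\lesssim E(r,x'')^s .
$$
We integrate this over $x\in P_r$. Since $|Q_{r/8}(y)\cap P_r|\gtrsim r^d$ for every $y\in P_r$, we obtain
$$
\int_{P_r}|Dv|^q\,dx\lesssim I(r)^s .
$$
Summing over $r=2^{-i}$, $i\ge3$, and using \eqref{decay}, we arrive at \eqref{goal}.

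$(b)$ Let $\phi(t)=t^\sigma(|Dv|^p)_{Q_t(x_0)}$. We have to show that
\begin{equation}\label{mono}
\phi(t_1)\lesssim\phi(t_2)
\end{equation}
whenever $t_1\le t_2$ and $v$ is a model solution in $Q_{t_2}(x_0)$. For $k\le1$, this follows from $(a)$ with $q=pd$ and H\"older's inequality.

Let $k=2$, and suppose first that $x_0'=0$. We normalize so that $x_0=0$, $t_2=1$, and $\|Dv\|_{L_p(Q_1)}=1$. Lemma \ref{tang} $(b)$ with $m=pd$ gives $H(r,0)\lesssim r^{-1}$. As $\sigma>1$, we can fix $\tau$ so small that \eqref{rec} implies $\phi(\tau r/4)\le\frac12\phi(r)+C$ for $r\le1/8$. Hence $\phi$ is bounded by a constant, which is \eqref{mono}.

For a general center, put $\rho=|x_0'|_\infty$. If $t_2\le\rho$, we use the case $k=1$. If $t_1\ge\rho$, we may assume that $t_2>4t_1$, and we use the previous paragraph and the inclusions
$$
Q_{t_1}(x_0)\subset Q_{2t_1}(0,x_0'')\subset Q_{t_2/2}(0,x_0'')\subset Q_{t_2}(x_0).
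$$
Finally, if $t_1<\rho<t_2$, then $\phi(t_1)\lesssim\phi(\rho)\lesssim\phi(t_2)$ by these two cases.
\end{proof}

%========================================
\section{Proofs of Theorems \ref{MT1} and \ref{MT2}}\label{S5}
%========================================

In this section, $u$ is a weak solution of \eqref{main} and $L=1400$.

\subsection{Decomposition}

\begin{proposition}\label{decomp}
For each $\epsi\in(0,1)$ there is $\delta=\delta(d,N,p,\Lambda,\epsi)\in(0,1/48]$ such that the following is true under Assumptions \ref{A1} $(\delta)$ and \ref{A2} $(\delta)$. Let $x_0\in\overline\Omega$, $0<r\le R_0/(2L)$, and $\lambda>0$ satisfy
$$
(U)_{B_{Lr}(x_0)}\le\lambda,\qquad(\Phi)_{B_{Lr}(x_0)}\le\delta\lambda .
$$
Then $U\le U_1+U_2$ in $B_r(x_0)$, where $U_1,U_2\ge0$ and, for every $s_1\in(1,q_*/p)$,
\begin{equation}\label{d1}
(U_1)_{B_r(x_0)}\lesssim\epsi\lambda,\qquad(U_2^{s_1})_{B_r(x_0)}\lesssim\lambda^{s_1}.
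\end{equation}
In Case {\rm(I)} we also have, for every $\sigma>1$ and $\tau\in(0,1]$,
\begin{equation}\label{d2}
(U_2)_{B_{\tau r}(x_0)}\lesssim\tau^{-\sigma}\lambda .
\end{equation}
The constants in \eqref{d1} and \eqref{d2} do not depend on $\epsi$ or $\tau$.
\end{proposition}

We begin with balls $B_\rho(y)$ of the following four types:
\begin{enumerate}[(i)]
\item $B_\rho(y)\subset\Omega$;
\item $y\in\p\Omega$ and $\p\Omega\cap B_\rho(y)\subset\cN$;
\item $y\in\p\Omega$ and $\p\Omega\cap B_\rho(y)\subset\cD$;
\item $y\in\Gamma$.
\end{enumerate}
They correspond, in this order, to the four pairs $(G,\Sigma)$ of Section \ref{S4}. We place the origin at $y$, and for types (ii)--(iv) we use the coordinates attached to $(y,\rho)$.

\begin{lemma}\label{approx}
For each $\epsi\in(0,1)$ there is $\delta=\delta(d,N,p,\Lambda,\epsi)\in(0,1/48]$ such that the following is true under Assumptions \ref{A1} $(\delta)$ and \ref{A2} $(\delta)$. If $B_\rho$ is of one of the four types, $\rho\le R_0/2$, $\lambda>0$, $(U)_{B_\rho}\le\lambda$, and $(\Phi)_{B_\rho}\le\delta\lambda$, then for some $A_0\in\cF$ there is a model solution $v$ in $B_{\rho/4}$ with
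$$
\big(|V(Du)\bI_\Omega-V(Dv)\bI_G|^2\big)_{B_{\rho/4}}\le\epsi\lambda .
$$
\end{lemma}

\begin{proof}
We normalize so that $\rho=\lambda=1$. Suppose that the assertion fails for some $\epsi$. Then there are counterexamples $\Omega^i$, $\cD^i$, $A^i$, $g_i$, $u_i$ with $\delta_i\to0$, which we may take to be of the same type. We pass to subsequences without further notice.

{\it Step 1}. We identify a limit. By Assumption \ref{A2} and the compactness of $\cF$, there is $A_0\in\cF$ such that
\begin{equation}\label{Aconv}
A^i(x,\cdot)\to A_0\quad\text{locally uniformly, for a.e. }\,x\in B_1\cap G .
\end{equation}
Let $c_i$ be the average of $u_i$ over $\Omega^i\cap B_{1/2}$. By \eqref{SP} or its interior version, the norms of $u_i-c_i$ in $L_{p_1}(\Omega^i\cap B_{1/2})$ are bounded.

For types (i) and (ii), we replace $u_i$ by $u_i-c_i$. This does not affect the gradient, and we still have $\eta u_i\in W^1_{p,\cD^i}(\Omega^i)$ for $\eta\in C_0^\infty(B_1)$. For types (iii) and (iv), note that $u_i\bI_{\Omega^i}$ belongs to $W^1_p(B)$, with gradient $Du_i\,\bI_{\Omega^i}$, for any ball $B$ with $\p\Omega^i\cap B\subset\cD^i$. This applies to $B=B_{1/8}(e_2/4)$, where both $\Omega^i$ and its complement occupy a fixed fraction of $B$. The Poincar\'e inequality in $B$ then shows that $c_i$ is bounded.

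Thus, for every type, $u_i\bI_{\Omega^i}$ is bounded in $L_{p_1}(B_{1/2})$. We apply Rellich's theorem away from $\p G$ and use $p_1>p$ near $\p G$. This gives $v\in W^1_p(B_{1/2}\cap G)$ such that
\begin{equation}\label{uconv}
u_i\bI_{\Omega^i}\to v\bI_G,\qquad Du_i\,\bI_{\Omega^i}\rightharpoonup Dv\,\bI_G\qquad\text{in }\,L_p(B_{1/2}).
\end{equation}
In a small ball around any point of $\Sigma\cap B_{1/2}$, the functions $u_i\bI_{\Omega^i}$ are bounded in $W^1_p$ for large $i$. Hence $v\bI_G$ belongs to $W^1_p$ in that ball. So the trace of $v$ on $\Sigma\cap B_{1/2}$ is zero.

{\it Step 2}. We show that the gradients converge strongly. Fix $\eta\in C_0^\infty(B_{1/3})$ with $\eta\ge0$ and $\eta=1$ on $B_{1/4}$. Given $t\in(0,1)$, choose a smooth function $\varphi$ that vanishes near $\overline\Sigma$ and satisfies $\|\varphi-v\|_{W^1_p(B_{1/3}\cap G)}\le t$. Every point of $\overline{\cD^i}\cap B_{1/2}$ is within distance $2\delta_i$ of $\overline\Sigma$. Therefore $\eta(u_i-\varphi)\in W^1_{p,\cD^i}(\Omega^i)$ for large $i$. Testing with this function and using \eqref{struct} and \eqref{V}, we get
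\begin{align*}
\int_{\Omega^i}\eta|V(Du_i)-V(D\varphi)|^2\,dx
&\lesssim\int_{\Omega^i}g_i\cdot D(\eta(u_i-\varphi))\,dx\\
&\quad-\int_{\Omega^i}A^i(x,Du_i)\cdot\big((u_i-\varphi)\otimes D\eta\big)\,dx\\
&\quad-\int_{\Omega^i}\eta A^i(x,D\varphi)\cdot(Du_i-D\varphi)\,dx .
\end{align*}
The first integral on the right tends to zero. By \eqref{uconv}, the absolute value of the second has upper limit at most $Ct$. By \eqref{Aconv}, $A^i(x,D\varphi)\bI_{\Omega^i}\to A_0(D\varphi)\bI_G$ boundedly almost everywhere in $B_{1/2}$. So the third integral tends to $\int_G\eta A_0(D\varphi)\cdot(Dv-D\varphi)\,dx$, whose absolute value is at most $Ct$. Now let $t\to0$. Since $V(D\varphi)\to V(Dv)$ in $L_2(B_{1/3}\cap G)$, we conclude that
\begin{equation}\label{strong}
V(Du_i)\bI_{\Omega^i}\to V(Dv)\bI_G\quad\text{in }\,L_2(B_{1/4}).
\end{equation}

By \eqref{Aconv} and \eqref{strong}, $A^i(x,Du_i)\bI_{\Omega^i}$ converges to $A_0(Dv)\bI_G$ almost everywhere in $B_{1/4}$, and hence weakly in $L_{p'}(B_{1/4})$. We pass to the limit in the equations, tested with functions in $C_0^\infty(B_{1/4})$ that vanish near $\overline\Sigma$. By density, $v$ is a model solution in $B_{1/4}$. Then \eqref{strong} contradicts the choice of the sequence.
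\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
We first find a ball $B_\rho(y)$ of one of the four types such that
\begin{equation}\label{balls}
B_{2r}(x_0)\subset B_{\rho/4}(y),\qquad B_\rho(y)\subset B_{Lr}(x_0).
\end{equation}
If $B_{8r}(x_0)\subset\Omega$, take this ball. Otherwise pick $y_1\in\p\Omega\cap B_{8r}(x_0)$. If $B_{72r}(y_1)$ is of type (ii) or (iii), take this ball. If it is not, Lemma \ref{bisect} gives $y_2\in\Gamma$ with $|y_2-y_1|\le144r$, and we take $B_{1224r}(y_2)$.

Apply Lemma \ref{approx} to $B_\rho(y)$, with $L^d\lambda$ in place of $\lambda$, and set
$$
U_1=2|V(Du)\bI_\Omega-V(Dv)\bI_G|^2,\qquad U_2=2|Dv|^p\,\bI_G .
$$
Then $U\le U_1+U_2$ and $U_2\le4U+2U_1$. By \eqref{balls},
$$
(U_1)_{B_{2r}(x_0)}\lesssim\epsi\lambda,\qquad(U_2)_{B_{2r}(x_0)}\lesssim\lambda .
$$
Now \eqref{d1} and \eqref{d2} follow from Proposition \ref{model}.
\end{proof}

\subsection{Level set estimates}

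With $\epsi$ and $\delta$ as in Proposition \ref{decomp}, put
$$
\Psi=U+\delta^{-1}\Phi,\qquad r_0=\frac{R_0}{10L},\qquad\lambda_0=\frac1{|B_{r_0}|}\int\Psi\,dx .
$$

\begin{lemma}\label{level}
Let $s_1\in(1,q_*/p)$, and let Assumptions \ref{A1} $(\delta)$ and \ref{A2} $(\delta)$ hold. For all $\lambda>\lambda_0$ and $\kappa\ge1$,
$$
\int_{\{U>\kappa\lambda\}}U\,dx\le C(\epsi+\kappa^{1-s_1})\bigg(\int_{\{U>\lambda/4\}}U\,dx+\frac1\delta\int_{\{\Phi>\delta\lambda/4\}}\Phi\,dx\bigg),
$$
where $C=C(d,N,p,\Lambda,s_1)$.
\end{lemma}

\begin{proof}
The average of $\Psi$ over any ball of radius at least $r_0$ is less than $\lambda$. Thus, for almost every $x\in\{U>\lambda\}$, there is a largest radius $r_x$ with $(\Psi)_{B_{r_x}(x)}=\lambda$. We have $r_x<r_0$, and the averages over larger concentric balls are less than $\lambda$. By Vitali's lemma, there are disjoint balls $B^i$ among these such that the dilated balls $5B^i$ cover $\{U>\lambda\}$ up to a null set.

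Proposition \ref{decomp} applies to each $5B^i$. At points of $5B^i$ where $U>\kappa\lambda$, we have $U\le2U_1+2U_2\bI_{\{U_2>\kappa\lambda/2\}}$. Hence, by \eqref{d1},
$$
\int_{5B^i\cap\{U>\kappa\lambda\}}U\,dx\lesssim(\epsi+\kappa^{1-s_1})\lambda|B^i| .
$$
On the other hand, the identity $(\Psi)_{B^i}=\lambda$ implies
$$
\frac\lambda2|B^i|\le\int_{B^i\cap\{U>\lambda/4\}}U\,dx+\frac1\delta\int_{B^i\cap\{\Phi>\delta\lambda/4\}}\Phi\,dx .
$$
It remains to sum over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}

For $q=p$, the estimate is \eqref{energy}. Let $s=q/p>1$, and fix $s_1\in(s,q_*/p)$. For $T>0$, the quantity
$$
\mathsf I_T=\int U\min\{U/\kappa,T\}^{s-1}\,dx=(s-1)\int_0^T\lambda^{s-2}\int_{\{U>\kappa\lambda\}}U\,dx\,d\lambda
$$
is finite. We bound the inner integral by $\int U\,dx$ for $\lambda\le\lambda_0$, and by Lemma \ref{level} for $\lambda>\lambda_0$. Since $\min\{4U,T\}\le4\kappa\min\{U/\kappa,T\}$, we obtain
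$$
\mathsf I_T\le\lambda_0^{s-1}\int U\,dx+C_1(\epsi\kappa^{s-1}+\kappa^{s-s_1})\,\mathsf I_T+C_1\delta^{-s}\int\Phi^s\,dx,
$$
where $C_1$ is independent of $\epsi$, $\kappa$, and $T$. Choose $\kappa$ large, and then $\epsi$ small, so that the coefficient of $\mathsf I_T$ on the right is at most $1/2$. This fixes $\delta$, and we take $\gamma=\theta=\delta$. We absorb the middle term, let $T\to\infty$, and use \eqref{energy}. The result is
$$
\int U^s\,dx\lesssim R_0^{-d(s-1)}\Big(\int\Phi\,dx\Big)^s+\int\Phi^s\,dx,
$$
which is \eqref{est}. \qed

\subsection{Proof of Theorem \ref{MT2}}

We may assume that $K>0$. Let $\sigma=p(1-\alpha)>1$, and fix $\sigma_1\in(1,\sigma)$. Under the hypotheses of Proposition \ref{decomp}, the estimates \eqref{d1} and \eqref{d2} give
\begin{equation}\label{camp}
(U)_{B_{\tau r}(x_0)}\le C(\epsi\tau^{-d}+\tau^{-\sigma_1})\lambda\le(\tau/L)^{-\sigma}\lambda,
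\end{equation}
provided that we choose $\tau$ small and then $\epsi$ small. This fixes $\delta$, and we take $\gamma=\theta=\delta$.

Let $\rho_i=(\tau/L)^iR_0/2$ for $i\ge0$, and put
$$
K_1=\delta^{-1}K^p+\rho_0^\sigma|B_{\rho_0}|^{-1}\int U\,dx .
$$
By \eqref{energy} and a covering of $\Omega$, we have $K_1\le CK^p$, with $C$ as in the theorem. For any $x_0\in\overline\Omega$, the inequality $(U)_{B_{\rho_i}(x_0)}\le K_1\rho_i^{-\sigma}$ holds for $i=0$. It passes from $i$ to $i+1$ by \eqref{camp} with $r=\rho_i/L$ and $\lambda=K_1\rho_i^{-\sigma}$. Hence
$$
(U)_{B_r(x_0)}\le CK^pr^{-p(1-\alpha)}\quad\text{for }\,r\le R_0/2 .
$$

Now let $r\le R_0/10$. If $B_r(x_0)\subset\Omega$, we apply the Poincar\'e inequality in this ball. Otherwise we apply \eqref{SP} in $\Omega_{2r}(y)$, where $y\in\p\Omega\cap B_r(x_0)$. In either case,
$$
\big(|u-(u)_{\Omega_r(x_0)}|^p\big)^{1/p}_{\Omega_r(x_0)}\lesssim r\,(U)^{1/p}_{B_{5r}(x_0)}\le CKr^\alpha .
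$$
Since $|\Omega_r(x_0)|\approx r^d$, Campanato's criterion gives $|u(x)-u(y)|\le CK|x-y|^\alpha$ for $x,y\in\overline\Omega$ with $|x-y|\le R_0/20$. As $\Omega$ is bounded and connected, a chain of balls extends this bound to all pairs of points. \qed

\appendix
%========================================
\section{Optimality of the exponents}\label{app}
%========================================

\begin{proof}[Proof of Proposition \ref{sharp}]
It suffices to take $N=1$, since we can append zero components. We use the classical planar solution of \cite{Ri,Kr}, which we write down and verify. For $t>0$ and $\omega\in[0,\pi/2]$, set
$$
x'=(x^1,x^2)=t^{-p}\big(p\sin\omega\cos\omega,\ 1-p\sin^2\omega\big).
$$
For $t=1$, this point traces a half circle with center $(0,1-p/2)$ and radius $p/2$. The origin lies inside the full circle because $p>1$. Therefore $(t,\omega)$ are smooth coordinates on $\{x^1\ge0\}\setminus\{0\}$, and $t\approx|x'|^{-1/p}$. The values $\omega=0$ and $\omega=\pi/2$ give the positive and the negative $x^2$-axis, respectively. Define
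$$
u_0=p\,t^{1-p}\sin\omega,\qquad h=p\,t^{-1}\cos\omega .
$$
Differentiation gives
$$
du_0=t(\cos\omega\,dx^1-\sin\omega\,dx^2),\qquad dh=t^{p-1}(\sin\omega\,dx^1+\cos\omega\,dx^2).
$$
We regard $u_0$ and $h$ as functions on $\{x^1\ge0\}\subset\bR^d$ and write $D^\perp h=(D_2h,-D_1h,0,\dots,0)$. Then
$$
|Du_0|=t,\qquad A(Du_0)=D^\perp h .
$$
On $\{x^1=0\}$, we have $u_0=0$ for $x^2>0$ and $h=0$ for $x^2<0$.

Take a smooth bounded domain with a smooth separation such that
$$
\Omega\cap B_1=B_1\cap\{x^1>0\},\qquad\cD\cap B_1=B_1\cap\{x^1=0,\,x^2>0\}.
$$
Let $\eta\in C_0^\infty(B_1)$ be nonnegative, equal to $1$ on $B_{1/2}$, and such that $\eta^{p-1}$ is Lipschitz. A high power of a cutoff function has these properties. Put
$$
u=\eta u_0\in W^1_{p,\cD}(\Omega),\qquad g=A(Du)-D^\perp(\eta^{p-1}h).
$$
The function $\eta^{p-1}h$ belongs to $W^1_{p'}(\Omega)$ and vanishes on $\cN$. Integration by parts gives $\int_\Omega D^\perp(\eta^{p-1}h)\cdot D\varphi\,dx=0$ for smooth $\varphi$ vanishing near $\overline\cD$. Hence $u$ is a weak solution of \eqref{main}.

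On $\Omega\cap B_1$ we have $t\gtrsim1$, $|u_0|\lesssim t^{1-p}$, and $|h|\lesssim t^{-1}$. By \eqref{struct},
$$
|g|\le|A(\eta Du_0+u_0D\eta)-A(\eta Du_0)|+C|h|\le C\big(t^{p-2}|u_0|+|u_0|^{p-1}+|h|\big)\le C,
$$
and $g=0$ outside $B_1$. Finally, on $\Omega\cap B_{1/2}$ we have $|Du|^{2p}\approx|x'|^{-2}$, which is not integrable, and $u\approx|x^2|^{1-1/p}$ along the negative $x^2$-axis.
\end{proof}

\end{document}
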